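\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\otimes}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of K-Theoretic Duality for Smale Spaces}
\author{Claude}
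\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaminker, Putnam and Whittaker proved that the stable and unstable Ruelle algebras of an irreducible Smale space are Spanier--Whitehead dual. We give a short proof in which the dynamics enters only through three properties of one isometry. The two duality classes, the commutation relations and nuclearity needed to define them, and the values of both Kasparov products are formal consequences of these properties.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short, self-contained proof of a theorem of Kaminker, Putnam and Whittaker \cite{KPW}, according to which the two Ruelle algebras of a hyperbolic dynamical system are dual in K-theory.

In topology, a finite complex in a sphere is Spanier--Whitehead dual to its complement, and slant product with a duality class turns the homology of one into the cohomology of the other. Kasparov's theory allows the same thing to be said of two $C^*$-algebras $A$ and $B$. One asks for a K-theory class and a K-homology class of $A\te B$ whose products over $B$ and over $A$ are the identity classes of $A$ and $B$, up to a sign dictated by the degree.

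The algebras considered here come from a Smale space $(X,\varphi)$, such as a shift of finite type or a hyperbolic toral automorphism. After a choice of finite invariant sets $P$ and $Q$, stable and unstable equivalence give $C^*$-algebras $S$ and $U$ acting on one Hilbert space $\h$. The map $\varphi$ gives a unitary $u$ on $\h$, and $\alpha=\Ad u$ preserves both algebras. The Ruelle algebras are $R^s=S\rtimes_\alpha\Z$ and $R^u=U\rtimes_\alpha\Z$.

\begin{theorem}[\cite{KPW}]\label{thm:main}
Let $(X,\varphi)$ be an irreducible Smale space, and let $P,Q\subset X$ be any non-empty finite $\varphi$-invariant sets. There are classes $\delta\in KK^1(\C,R^s\te R^u)$ and $\Delta\in KK^1(R^s\te R^u,\C)$ with
\[
\delta\te_{R^u}\Delta=1_{R^s}\qquad\text{and}\qquad \delta\te_{R^s}\Delta=-1_{R^u}.
\]
\end{theorem}

In particular, $K_i(R^s)\cong K^{i+1}(R^u)$ and $K_i(R^u)\cong K^{i+1}(R^s)$.

The proof rests on an isometry $W:\h\to\h\te\h$ that splits a point into its unstable and stable coordinates. For a full shift, $W$ cuts a bi-infinite word in two, and records its future in the first factor and its past in the second. A standard generator $a$ of $S$ reads and rewrites only the letters to the left of some position, so for large $n$ the operator $\alpha^n(a)$ sees only the second factor. For a general Smale space this remains true asymptotically: as $n\to+\infty$,
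\begin{equation}\label{eq:idea}
W\alpha^n(a)\approx(1\te\alpha^n(a))W,\qquad W\alpha^{-n}(b)\approx(\alpha^{-n}(b)\te1)W\qquad(a\in S,\ b\in U).
\end{equation}

We turn to earlier work. Smale spaces are due to Ruelle \cite{Rue}, the algebras to Putnam \cite{Put}, and their \'etale models to Putnam and Spielberg \cite{PS}. Kaminker and Putnam \cite{KP} proved the duality for shifts of finite type. The only proof of the general case known to us is that of \cite{KPW}; see also Whittaker's thesis \cite{Whi}. Later papers such as \cite{Ger,GWZ} take the theorem from there. Of these, the closest to ours is that of Gerontogiannis, Whittaker and Zacharias \cite{GWZ}, who use isometries built from partitions of unity to represent $\Delta$ by a Fredholm module. The method of Rennie, Robertson and Sims \cite{RRS} for crossed products starts from a duality for the coefficient algebra, which $S$ need not have (see the introduction of \cite{GWZ}).

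Several of our ingredients come from \cite{KPW}, and all of them are proved here. The duality classes are theirs, as we explain in Section \ref{sec:remarks}. So is the homotopy that removes a twist by the dual action \cite[Lemma 7.2]{KPW}. The isometry $W$ is essentially their operator $W_G$, which appears in the last stage of their argument together with the first half of \eqref{eq:idea} \cite[Lemmas 7.4 and 7.5]{KPW}. Our contribution is to show that, if one begins with $W$, most of the other work can be dropped.

\begin{enumerate}
\item In \cite{KPW}, the compactness of $ab$ and the asymptotic commutation of $\alpha^n(a)$ with $b$ each need a dynamical argument going back to \cite{Put}, and nuclearity is imported from \cite{PS}. Here each of the three follows from the properties of $W$ in a few lines.
\item There, $\delta$ is obtained from a projection defined by a kernel, a homotopy from it to its translate, and a partial isometry extracted from the homotopy. Here $\delta$ is the class of $WuW^*$.
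\item With this formula for $\delta$, the comparison of successive extensions that computes the Kasparov product becomes one operator identity, \eqref{eq:key}.
\item We define $\Delta$ over a half-line. This removes the need for \cite[Lemmas 6.2 and 6.5]{KPW} and for the assumption $P\cap Q=\emptyset$ made there.
\end{enumerate}
The one remaining dynamical estimate is \eqref{eq:idea}, and we prove it in half a page. Beyond the definition of the groupoids, we quote only general facts about $C^*$-algebras and KK-theory.

Sections \ref{sec:Smale} and \ref{sec:alg} define Smale spaces and their algebras, and Section \ref{sec:dual} lists what we need from KK-theory. The isometry is constructed in Section \ref{sec:W}, after which no dynamics is used. Sections \ref{sec:delta} and \ref{sec:Delta} define the two classes, Section \ref{sec:proof} computes their products, and Section \ref{sec:remarks} contains some remarks.

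\section{Smale spaces}\label{sec:Smale}

\begin{definition}
A \emph{Smale space} consists of a compact metric space $(X,d)$, a homeomorphism $\varphi$ of $X$, constants $\ep_X>0$ and $\lambda>1$, and a continuous bracket $[x,y]\in X$, defined when $d(x,y)\le\ep_X$, subject to two requirements. First, each of the identities
\[
[x,x]=x,\quad [[x,y],z]=[x,z],\quad [x,[y,z]]=[x,z],\quad \varphi[x,y]=[\varphi x,\varphi y]
\]
holds whenever its two sides make sense. Second, for $0<r\le\ep_X$ put
\begin{align*}
X^s(x,r)&=\{y: d(x,y)<r,\ [x,y]=y\},\\
X^u(x,r)&=\{y: d(x,y)<r,\ [x,y]=x\}.
\end{align*}
Then $\varphi$ is $\lambda^{-1}$-Lipschitz on each $X^s(x,r)$, and $\varphi^{-1}$ is $\lambda^{-1}$-Lipschitz on each $X^u(x,r)$. The space is \emph{irreducible} if it has a dense orbit and a dense set of periodic points.
\end{definition}

By the axioms, the relation $y\in X^s(x,r)$ is symmetric, and it is transitive if radii are added and their sum is at most $\ep_X$. It implies that $[y,z]=[x,z]$ when both are defined, and that $\varphi^ny\in X^s(\varphi^nx,\lambda^{-n}r)$ for $n\ge0$. Replacing $\varphi$ by $\varphi^{-1}$ and $[x,y]$ by $[y,x]$ gives another Smale space, with stable and unstable sets exchanged. We call this \emph{time reversal}. It supplies the unstable version of every stable statement.

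Put $\eta=\ep_X/4$. By uniform continuity of the bracket, we can fix constants with $0<2\kappa<\ep<\eta$ such that
\begin{align}
d(x,y)<2\ep\ &\Longrightarrow\ [x,y]\in X^s(x,\eta)\cap X^u(y,\eta),\label{eq:ep}\\
d(x,y)<\kappa\ &\Longrightarrow\ [x,y]\in X^s(x,\ep)\cap X^u(y,\ep).\label{eq:kappa}
\end{align}

Write $x\sim_sy$ if $d(\varphi^nx,\varphi^ny)\to0$ as $n\to+\infty$, and $x\sim_uy$ if this holds as $n\to-\infty$. From now on $X$, $P$ and $Q$ are as in Theorem \ref{thm:main}, and time reversal also exchanges $P$ and $Q$. Let $X^s(P)$ be the set of points stably equivalent to a point of $P$, and $X^u(Q)$ the set of points unstably equivalent to a point of $Q$. The sets $X^u(x,r)$ form a base for a second countable, locally compact Hausdorff topology on $X^u(Q)$, which agrees with the metric topology on each $X^u(x,\ep)$. We topologize $X^s(P)$ likewise. The set
\[
X^h=X^s(P)\cap X^u(Q)
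\]
is countable, because $X^s(x,\ep)\cap X^u(y,\ep)$ can contain no point other than $[x,y]$. By \eqref{eq:ep}, it contains the bracket of any two of its points at distance less than $2\ep$. The next fact is well known.

\begin{lemma}\label{lem:dense}
The set $X^h$ is dense in each of $X$, $X^u(Q)$ and $X^s(P)$.
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $X^u(Q)$ in $X$. Suppose that $x$ is periodic, $y\in X^u(Q)$ and $d(x,y)<\kappa$. Then $[x,y]$ lies in $X^u(Q)$ and its forward orbit accumulates at $x$, so $x\in Y$. As periodic points are dense, $Y$ contains its open $\kappa$-neighbourhood. Thus $Y$ is open, closed and invariant. It therefore contains the dense orbit, and $Y=X$. By time reversal $X^s(P)$ is dense in $X$ too. Finally, if $x\in X^s(P)$ tends in $X$ to $y\in X^u(Q)$, then $[x,y]\in X^h$ tends to $y$ in $X^u(Q)$. The case of $X^s(P)$ follows by time reversal.
\end{proof}

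\section{$C^*$-algebras}\label{sec:alg}

We recall the definitions from \cite{PS} and \cite[Section 3]{KPW}. Given $x_0,x_1\in X^u(Q)$ with $d(x_0,x_1)<\ep$, consider the holonomy map
\begin{equation}\label{eq:hol}
h:X^u(x_0,\ep)\to X^u(Q),\qquad h(x)=[x,x_1].
\end{equation}
By \eqref{eq:ep} we have $h(x)\in X^s(x,\eta)$, and $h$ is injective since $[h(x),x_0]=x$. The \emph{stable groupoid} $G^s$ is the relation $\sim_s$ on $X^u(Q)$. It is a second countable Hausdorff \'etale groupoid, and a base for its topology is given by the sets
\[
\{(\varphi^{-N}h(x),\varphi^{-N}x):x\in O\},
\]
where $h$ is as in \eqref{eq:hol}, $O$ is open in its domain, and $N\ge0$. Time reversal gives the \emph{unstable groupoid} $G^u$ on $X^s(P)$.

Let $S$ and $U$ be the reduced $C^*$-algebras of $G^s$ and $G^u$. Both act non-degenerately on $\h=\ell^2(X^h)$, whose standard basis we write as $(e_x)$: a compactly supported function $a$ acts by $ae_y=\sum_xa(x,y)e_x$. These actions are sums of regular representations over a dense set of units, by Lemma \ref{lem:dense}, and so they are faithful. We regard $S$ and $U$ as algebras of operators on $\h$. Tensor products are spatial, so $S\te U$ is an algebra of operators on $\h\te\h$.

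Define $ue_x=e_{\varphi x}$ and $\alpha=\Ad u$. Then $\alpha$ restricts to automorphisms of $S$ and $U$. Call $a\in S$ \emph{elementary} if
\begin{equation}\label{eq:elem}
ae_x=c(x)\,e_{h(x)},
\end{equation}
where $h$ is as in \eqref{eq:hol} and $c\in C_c(X^u(x_0,\ep))$ is extended by zero to $X^u(Q)$. Here and below, a term with a vanishing scalar factor is zero, even if the rest of the term is undefined. Every such pair $h,c$ gives an element of $S$. By a partition of unity, the operators $\alpha^{-N}(a)$ with $a$ elementary span a dense subspace of $S$. Elementary operators in $U$ are defined by time reversal.

\begin{definition}
The \emph{Ruelle algebras} are $R^s=S\rtimes_\alpha\Z$ and $R^u=U\rtimes_\alpha\Z$.
\end{definition}

For either crossed product, we write $\bu$ for the canonical unitary multiplier and $\iota$ for the representation $a\bu^j\mapsto au^j$ on $\h$. Note that $\iota$ is injective on each subspace $S\bu^j$.

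\section{Noncommutative duality}\label{sec:dual}

\subsection{KK-theory}
In this section $A$, $B$, $C$ and $D$ are separable nuclear $C^*$-algebras, and $L$, $L'$ are separable infinite-dimensional Hilbert spaces. Let $\cQ(D\te L)$ be the algebra of adjointable operators on the Hilbert $D$-module $D\te L$, modulo the compact ones. A $*$-homomorphism $\tau:C\to\cQ(D\te L)$ is the Busby invariant of an extension, which is semisplit by \cite{CE}. It therefore has a class $[\tau]\in KK^1(C,D)$. Let $\zeta$ be the coordinate on the circle $\T$, and put $\sS=C_0(\T\setminus\{1\})$. We use the following standard facts; see \cite{Kas} and \cite[Sections 15 and 17--19]{Bla}.

\begin{enumerate}
\item[(K1)] For a $*$-homomorphism $\theta:B\to C$ we have $[\theta]\te_C[\tau]=[\tau\circ\theta]$. This class depends only on the homotopy class of $\theta$.
\item[(K2)] For $\tau:C\to\cQ(L)$, the exterior product $1_A\te[\tau]$ is the class of $\id_A\te\tau:A\te C\to\cQ(A\te L)$.
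\item[(K3)] If $V:D\te L\to D\te L'$ is an adjointable isometry, then $[\Ad V\circ\tau]=[\tau]$. Indeed, the unitary $\left(\begin{smallmatrix}0&V^*\\V&1-VV^*\end{smallmatrix}\right)$ conjugates $\tau\oplus0$ to $0\oplus(\Ad V\circ\tau)$.
\item[(K4)] (Bott periodicity.) On $\ell^2(\Z)$, let $Te_n=e_{n+1}$, and let $E$ be the projection onto the closed span of $\{e_n:n\ge0\}$. Define the Toeplitz map
\[
\cT_A:C(\T)\te A\to\cQ(A\te\ell^2(\Z)),\qquad \zeta^k\te x\mapsto x\te ET^k.
\]
The periodicity isomorphism $KK(A,A)\cong KK^1(\sS\te A,A)$ carries $1_A$ to the class of the restriction of $\cT_A$ to $\sS\te A$.
\item[(K5)] The reflection $\zeta\mapsto\bar\zeta$ of the circle induces $-1$ in $KK(\sS,\sS)$.
\end{enumerate}

\subsection{Duality classes}
We follow the conventions of \cite{KPW}. We identify $KK^1(\C,A\te B)$ with $KK(\sS,A\te B)$, and write $\sigma$ for the flip of two tensor factors. For $\delta$ in this group and $\Delta\in KK^1(A\te B,\C)$, the products $\delta\te_B\Delta$ and $\delta\te_A\Delta$ are by definition
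\[
\delta\te_B\sigma^*\Delta\in KK^1(\sS\te A,A)\quad\text{and}\quad \sigma_*\delta\te_A\Delta\in KK^1(\sS\te B,B).
\]
They are read as elements of $KK(A,A)$ and $KK(B,B)$ through (K4).

Suppose that $\delta$ is given by the restriction to $\sS$ of a $*$-homomorphism $\psi:C(\T)\to A\te B$, and that $\Delta=[\tau]$ with $\tau:A\te B\to\cQ(L)$. By (K1) and (K2), $\delta\te_B\Delta$ is then the class of the restriction to $\sS\te A$ of
\begin{equation}\label{eq:beta}
\beta=(\id_A\te(\tau\circ\sigma))\circ(\psi\te\id_A):C(\T)\te A\to\cQ(A\te L).
\end{equation}

\section{The bracket isometry}\label{sec:W}

We first construct the isometry locally.

\begin{definition}
A \emph{chart} is a pair $(g,f)$, where $g\in X^h$ and $f:X\to[0,1]$ is continuous with support in the open ball $B(g,\kappa)$. Its operator $W_{g,f}:\h\to\h\te\h$ is given by
\[
W_{g,f}\,e_y=f(y)\,e_{[y,g]}\te e_{[g,y]}.
\]
\end{definition}

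Put $\Omega_g=X^u(g,\ep)\times X^s(g,\ep)$. By \eqref{eq:kappa}, the coordinate map $y\mapsto(x,z)=([y,g],[g,y])$ sends $B(g,\kappa)$ continuously into $\Omega_g$. From the coordinates one recovers $y=[x,z]$ and $g=[z,x]$. Hence $W_{g,f}^*W_{g,f}$ is multiplication by $f^2$, and operators of charts with different centres have orthogonal ranges. Conversely, if $(x,z)\in\Omega_g$ and $[x,z]\in B(g,\kappa)$, then $[x,z]$ has coordinates $([x,g],[g,z])=(x,z)$. Therefore
\begin{equation}\label{eq:adj}
W_{g,f}^*(e_x\te e_z)=\begin{cases}f([x,z])\,e_{[x,z]}&\text{if }(x,z)\in\Omega_g,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:slices}
Define operators $s_z$ on $\h$ by $W_{g,f}\,\xi=\sum_{z\in X^h}s_z\xi\te e_z$. Then every $s_z$ lies in $S$. For $a\in C_c(G^s)$, only finitely many of the products $s_za$ are non-zero.
\end{lemma}

\begin{proof}
We have $s_ze_y=f(y)e_{[y,g]}$ if $y$ lies in the compact set $\{y\in\supp f:[g,y]=z\}$, and $s_ze_y=0$ otherwise. This set is empty unless $z\in X^s(g,\ep)$. In that case it equals $\supp f\cap X^u(z,\ep)$: one inclusion is \eqref{eq:kappa}, and the other follows from $[g,y]=[z,y]$. So $s_z$ is elementary, with $x_0=z$, $x_1=g$ and $c=f|_{X^u(z,\ep)}$.

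The range of $a$ lies in $\ell^2(F\cap X^h)$ for some compact $F\subset X^u(Q)$. The map $y\mapsto[g,y]$ is locally constant on $X^u(Q)\cap B(g,\kappa)$, so it takes finitely many values on $F\cap\supp f$.
\end{proof}

\begin{lemma}\label{lem:change}
For any two charts, $W_{g,f}W_{g',f'}^*$ lies in $S\te U$.
\end{lemma}

\begin{proof}
The operator is zero if $ff'=0$, so we may assume that $d(g,g')<2\kappa<\ep$. By \eqref{eq:adj}, it acts by
\[
e_x\te e_z\mapsto k(x,z)\,e_{[x,g]}\te e_{[g,z]},
\]
where $k(x,z)=(ff')([x,z])$ on $\Omega_{g'}$ and $k=0$ elsewhere. The function $k$ belongs to $C_c(\Omega_{g'})$, since it vanishes off the image of $\supp f'$ under the coordinate map.

For an arbitrary $k\in C_c(\Omega_{g'})$, the displayed formula defines an operator of norm at most $\|k\|_\infty$, because holonomy maps are injective. If $k(x,z)=c(x)c'(z)$ with $c$ and $c'$ compactly supported, this operator is a tensor product of elementary operators. Sums of such functions are uniformly dense in $C_c(\Omega_{g'})$.
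\end{proof}

\begin{lemma}\label{lem:estimate}
For every chart and every $a\in S$,
\[
\lim_{n\to+\infty}\|W_{g,f}\,\alpha^n(a)-(1\te\alpha^n(a))W_{g,f}\|=0.
\]
\end{lemma}

\begin{proof}
The elements $a$ with this property form a closed subspace invariant under $\alpha^{-1}$, so we may take $a$ as in \eqref{eq:elem}. For $n\ge0$ put $c_n=c\circ\varphi^{-n}$ and $h_n=\varphi^n\circ h\circ\varphi^{-n}$. Then
\begin{align}
W_{g,f}\,\alpha^n(a)\,e_y&=c_n(y)f(h_ny)\;e_{[h_ny,g]}\te e_{[g,h_ny]},\label{eq:one}\\
(1\te\alpha^n(a))W_{g,f}\,e_y&=f(y)c_n([g,y])\;e_{[y,g]}\te e_{h_n[g,y]}.\label{eq:two}
\end{align}

We compare the coefficients first. If $c_n(y)\ne0$, then $h_ny\in X^s(y,\lambda^{-n}\eta)$. If $f(y)\ne0$, then $\varphi^{-n}[g,y]\in X^u(\varphi^{-n}y,\lambda^{-n}\ep)$. Now $f$ is uniformly continuous, and $c$, having compact support, is uniformly continuous along local unstable sets. So each coefficient differs from $f(y)c_n(y)$ by an amount that tends to zero uniformly in $y$.

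Next suppose that both coefficients are non-zero. We claim that the two basis vectors agree. Since $h_ny\in X^s(y,\eta)$, we have $[h_ny,g]=[y,g]$. The points $x=\varphi^{-n}y$ and $x'=\varphi^{-n}[g,y]$ lie in the domain of $h$, and for $0\le m\le n$,
\[
d(\varphi^mx',\varphi^mh(x))\le d(\varphi^mx',\varphi^mx)+d(\varphi^mx,\varphi^mh(x))<\ep+\eta<\ep_X.
\]
We may therefore apply the equivariance of the bracket $n$ times to $h(x')=[x',x_1]=[x',h(x)]$. This gives $h_n[g,y]=[[g,y],h_ny]=[g,h_ny]$, as claimed.

Thus the matrix of the difference of the two operators has at most one non-zero entry in each column, and that entry is the difference of the two coefficients. It has at most two in each row, because the operators in \eqref{eq:one} and \eqref{eq:two} have at most one each. Its norm is then at most $\sqrt2$ times the supremum of the moduli of its entries, which tends to zero.
\end{proof}

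\begin{prop}\label{prop:W}
There is an isometry $W:\h\to\h\te\h$ with the following properties.
\begin{enumerate}
\item[(W1)] There are $s_z\in S$ and $t_z\in U$ such that, for all $\xi\in\h$,
\[
W\xi=\sum_zs_z\xi\te e_z=\sum_ze_z\te t_z\xi.
\]
For $a$ in a dense subspace of $S$ and $b$ in a dense subspace of $U$, only finitely many of the products $s_za$ and $t_zb$ are non-zero.
\item[(W2)] $WuW^*=v(u\te u)$ for some $v\in S\te U$.
\item[(W3)] For $a\in S$ and $b\in U$, as $n\to+\infty$,
\[
\|W\alpha^n(a)-(1\te\alpha^n(a))W\|\to0,\qquad\|W\alpha^{-n}(b)-(\alpha^{-n}(b)\te1)W\|\to0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:dense}, the open sets $O_g=B(g,\kappa)\cap\varphi^{-1}B(\varphi g,\kappa)$, for $g\in X^h$, cover $X$. Choose a finite subcover, indexed by $G\subset X^h$, and continuous functions $f_g\ge0$ with $\supp f_g\subset O_g$ and $\sum_{g\in G}f_g^2=1$. Put
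\[
W=\sum_{g\in G}W_{g,f_g}.
\]
The summands have orthogonal ranges, so $W^*W=\sum f_g^2=1$. Time reversal only flips the two factors in the range of $W_{g,f}$. Hence (W1) and (W3) follow from Lemmas \ref{lem:slices} and \ref{lem:estimate} and their time reversals.

By the choice of $O_g$, the pair $(\varphi g,f_g\circ\varphi^{-1})$ is also a chart, and equivariance of the bracket gives $uW_{g,f_g}^*=W_{\varphi g,f_g\circ\varphi^{-1}}^*(u\te u)$. So (W2) follows from Lemma \ref{lem:change}.
\end{proof}

We fix such an isometry. The rest of the proof uses nothing about the Smale space except (W1)--(W3).

\section{The K-theory duality class}\label{sec:delta}

With $v$ as in (W2), put $\varrho=v(\bu\te\bu)\in R^s\te R^u$. This is the only element of $(S\te U)(\bu\te\bu)$ that $\iota\te\iota$ sends to $WuW^*$. The products $\varrho^*\varrho$ and $\varrho\varrho^*$ lie in $S\te U$, so they can be computed on $\h\te\h$, where both equal
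\[
p=WW^*.
\]
Thus $p\in S\te U$, and $\varrho$ is a unitary of the corner $p(R^s\te R^u)p$.

\begin{definition}
Let $\psi:C(\T)\to R^s\te R^u$ be the $*$-homomorphism with $\psi(\zeta)=\varrho$ and $\psi(1)=p$. We define $\delta\in KK(\sS,R^s\te R^u)$ to be the class of its restriction to $\sS$.
\end{definition}

\section{The K-homology duality class}\label{sec:Delta}

Three facts about $S$ and $U$ are needed to define $\Delta$. All are known \cite{Put,PS,KPW}; the point is that the isometry implies them.

\begin{lemma}\label{lem:formal}
Let $a\in S$ and $b\in U$.
\begin{enumerate}
\item The operators $ab$ and $ba$ are compact.
\item $\|\alpha^n(a)b-b\alpha^n(a)\|\to0$ as $n\to+\infty$.
\item The algebras $S$, $U$, $R^s$ and $R^u$ are nuclear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $a$ and $b$ in the dense subspaces of (W1). Then
\[
a^*b\,\xi=(Wa)^*(Wb)\,\xi=\sum_{x,z}\langle t_xb\,\xi,e_z\rangle\,(s_za)^*e_x,
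\]
and the sum is over a finite set that does not depend on $\xi$. So $a^*b$ has finite rank. Now take limits and adjoints.

(2) Applying (W3) twice on each side gives
\[
W\alpha^m(a)\alpha^{-n}(b)\approx(\alpha^{-n}(b)\te\alpha^m(a))W\approx W\alpha^{-n}(b)\alpha^m(a),
\]
with errors tending to zero in norm as $m,n\to+\infty$. Since $W$ is an isometry, the commutator of $\alpha^m(a)$ and $\alpha^{-n}(b)$ tends to zero. It has the same norm as the commutator of $\alpha^{m+n}(a)$ and $b$.

(3) Let $(b_n)$ be an approximate unit of positive contractions in $U$. Since $W=pW$ and $p\in S\te U$, we have $(1\te b_n)W\to W$ in norm. Consider the completely positive contractions
\begin{align*}
S\to\K(\h),&\qquad a\mapsto b_n\alpha^n(a)b_n,\\
\K(\h)\to S,&\qquad k\mapsto\alpha^{-n}(W^*(1\te k)W).
\end{align*}
The first takes compact values by (1). The second takes values in $S$, because it sends a matrix unit to some $\alpha^{-n}(s_x^*s_z)$. Their composite moves $a$ by at most
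\[
2\|a\|\,\|(1\te b_n)W-W\|+\|(1\te\alpha^n(a))W-W\alpha^n(a)\|,
\]
which tends to zero. As $\K(\h)$ is nuclear, so is $S$. The argument for $U$ is symmetric, and nuclearity passes to crossed products by $\Z$.
\end{proof}

For $a\in S$, let $\pi(a)$ be the block diagonal operator on $\h\te\ell^2(\Z)$ whose $n$th block is $\alpha^n(a)$ for $n\ge0$ and zero for $n<0$.

\begin{lemma}\label{lem:tau}
There is a $*$-homomorphism $\tau:R^s\te R^u\to\cQ(\h\te\ell^2(\Z))$ such that, modulo compact operators,
\begin{equation}\label{eq:tau}
\tau(a\bu^j\te b\bu^k)=\pi(a)\,(bu^k\te T^{k-j})\qquad(a\in S,\ b\in U,\ j,k\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:formal}, the commutator of $\pi(a)$ and $b\te1$ has compact blocks tending to zero, so it is compact. Since $S$ is nuclear, $a\te b\mapsto\pi(a)(b\te1)$ defines a $*$-homomorphism from $S\te U$ to the Calkin algebra. The commuting unitaries $1\te T^*$ and $u\te T$ conjugate $\pi(a)(b\te1)$ to $\pi(\alpha(a))(b\te1)$ and to $\pi(a)(\alpha(b)\te1)$ respectively, in each case up to one compact block. So we have a covariant pair, and $\tau$ is its integrated form on $(S\te U)\rtimes\Z^2=R^s\te R^u$.
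\end{proof}

\begin{definition}
We define $\Delta=[\tau]\in KK^1(R^s\te R^u,\C)$.
\end{definition}

\section{Proof of the main result}\label{sec:proof}

There are three steps. We regard $W$ as a map of Hilbert $R^s$-modules, use it to conjugate the map $\beta$ of \eqref{eq:beta} to a Toeplitz map, and then obtain the second identity by time reversal.

By (W1) and $W^*W=1$, the series $\sum_zs_z^*s_z$ converges strictly to $1$ in the multiplier algebra of $S$, and hence in that of $R^s$. So
\[
\bW:R^s\to R^s\te\h,\qquad \bW r=\sum_zs_zr\te e_z,
\]
is an adjointable isometry, with $\bW^*(r\te e_z)=s_z^*r$. The algebra $R^s\te R^u$ acts on the module $R^s\te\h$ through $\id\te\iota$.

\begin{lemma}\label{lem:module}
\begin{enumerate}
\item $(\id\te\iota)(\psi(\zeta^k))=\bW\bu^k\bW^*$ for all $k\in\Z$.
\item For $a\in S$, the module maps $(1\te\alpha^n(a))\bW-\bW\alpha^n(a)$ are compact, and they tend to zero in norm as $n\to+\infty$.
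\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides come from $*$-homomorphisms on $C(\T)$, so it is enough to take $k=1$. In the basis $(e_z)$, the matrix entries of both sides lie in $S\bu$. In both cases $\iota$ sends them to the entries of $v(u\te u)=WuW^*$, and $\iota$ is injective on $S\bu$.

(2) An element of the Hilbert module $S\te\h$ can be viewed as an operator $\h\to\h\te\h$, or as a compact module map $R^s\to R^s\te\h$, and the two norms agree. By (W1), $Wa$ and $\bW a$ are given by the same element of $S\te\h$. The same is true of $qW$ and $q\bW$ for $q\in S\te\K(\h)$, as one sees by taking for $q$ an element of $S$ tensored with a matrix unit. Now take $q=(1\te a)p$, which lies in $S\te\K(\h)$ by Lemma \ref{lem:formal}(1). Part (1) with $k=0$ gives $p\bW=\bW$, so $(1\te a)W$ and $(1\te a)\bW$ are also given by one element of $S\te\h$. Replace $a$ by $\alpha^n(a)$ and apply (W3).
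\end{proof}

Define an adjointable isometry
\[
V=\bigoplus_{n\in\Z}\bW\bu^n:\ R^s\te\ell^2(\Z)\to R^s\te\h\te\ell^2(\Z).
\]
Let $\gamma$ be the dual action of $\T$ on $R^s$, so that $\gamma_\zeta(a\bu^j)=\zeta^ja\bu^j$. Let $\Theta$ be the automorphism of $C(\T)\te R^s=C(\T,R^s)$ given by $(\Theta F)(\zeta)=\gamma_{\bar\zeta}(F(\zeta))$. It sends $\zeta^k\te a\bu^j$ to $\zeta^{k-j}\te a\bu^j$.

\begin{lemma}\label{lem:product}
With $A=R^s$ and $B=R^u$ in \eqref{eq:beta}, we have $\beta=\Ad V\circ\cT_{R^s}\circ\Theta$.
\end{lemma}

\begin{proof}
The element $\psi(\zeta^k)$ lies in $(S\te U)(\bu^k\te\bu^k)$. By \eqref{eq:tau} and Lemma \ref{lem:module}(1), it follows that $\beta(\zeta^k\te a\bu^j)$ is represented by
\[
(1\te\pi(a))\,(\bW\bu^k\bW^*\te T^{k-j}).
\]
As a matrix over $\Z$, this operator has the block $(1\te\alpha^m(a))\bW\bu^k\bW^*$ in position $(m,n)$ when $m=n+k-j\ge0$, and zeros elsewhere. By Lemma \ref{lem:module}(2), we change it only by a compact operator if we replace each such block by
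\begin{equation}\label{eq:key}
\bW\alpha^m(a)\bu^k\bW^*=(\bW\bu^m)\,a\bu^j\,(\bW\bu^n)^*.
\end{equation}
The result is $V(a\bu^j\te ET^{k-j})V^*$. So the two homomorphisms agree on the elements $\zeta^k\te a\bu^j$, which span a dense subspace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On $\sS\te R^s$, the automorphism $\Theta$ is homotopic to the identity through
\[
(\Theta_rF)(e^{i\theta})=\gamma_{e^{-ir\theta}}(F(e^{i\theta})),\qquad 0<\theta<2\pi,\quad 0\le r\le1.
\]
By Lemma \ref{lem:product}, (K1) and (K3), the restrictions of $\beta$ and $\cT_{R^s}$ to $\sS\te R^s$ have the same class. By (K4), this says that $\delta\te_{R^u}\Delta=1_{R^s}$.

Properties (W1)--(W3) also hold for $(U,S,u^*,\sigma W)$ in place of $(S,U,u,W)$; for (W2), take adjoints. The crossed products are now $R^u$ and $R^s$, with $\bu^*$ as canonical unitary. Let $\varrho'$, $\tau'$, $\delta'$ and $\Delta'$ be the objects built from these data. What we have just proved gives $\delta'\te_{R^s}\Delta'=1_{R^u}$.

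Since $Wu^*W^*$ is the adjoint of $WuW^*$, we have $\varrho'=\sigma(\varrho^*)$. So $\delta'=-\sigma_*\delta$ by (K5). By \eqref{eq:tau}, $\tau'(b\bu^k\te a\bu^j)$ is represented by the matrix with blocks $\alpha^{-m}(b)au^j$ in the positions $(m,n)$ with $m=n+k-j\ge0$. Conjugation by the unitary $\bigoplus_nu^n$ turns these blocks into
\[
u^m\alpha^{-m}(b)\,au^ju^{-n}=b\,\alpha^m(a)u^k.
\]
The corresponding blocks for $\tau(a\bu^j\te b\bu^k)$ are $\alpha^m(a)bu^k$, and the two matrices differ by a compact operator by Lemma \ref{lem:formal}. Hence $\Delta'=\sigma^*\Delta$ by (K3). It follows that $\delta\te_{R^s}\Delta=-\delta'\te_{R^s}\Delta'=-1_{R^u}$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:remarks}

\subsection{Comparison with the original classes}
Suppose that $P\cap Q=\emptyset$, as in \cite{KPW}. The Busby invariant of the extension in \cite[Definition 6.6]{KPW} is given by \eqref{eq:tau}, except that $\pi(a)$ has the block $\alpha^n(a)$ for negative $n$ as well. By \cite[Lemmas 6.1 and 6.2]{KPW}, the extra blocks contribute a compact operator. So our $\Delta$ is theirs.

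Our $p$ is their projection $p_G$, and $v^*$ is a partial isometry in $S\te U$ from $p$ to $(\alpha\te\alpha)(p)$. With this choice of partial isometry, \cite[Definition 5.6]{KPW} yields $(\bu\te\bu)v$. This is conjugate to $\varrho$ by a unitary multiplier, so it defines the same class $\delta$. Neither comparison was used in the proof.

\subsection{A criterion for duality}
Sections \ref{sec:delta}--\ref{sec:proof} prove a statement with no dynamics in it. Let $S$ and $U$ be separable $C^*$-algebras acting faithfully and non-degenerately on a separable Hilbert space, and let $u$ be a unitary with $uSu^*=S$ and $uUu^*=U$. If some isometry satisfies (W1)--(W3), then $S\rtimes\Z$ and $U\rtimes\Z$ are nuclear and satisfy the conclusion of Theorem \ref{thm:main}. For Smale spaces, irreducibility was needed only in Lemma \ref{lem:dense}.

\subsection{Hyperbolic groups}
Emerson \cite{Eme} proved an odd self-duality of $C(\partial\Gamma)\rtimes\Gamma$ for a large class of hyperbolic groups $\Gamma$, using the Baum--Connes conjecture for amenable groupoids. We do not know whether an analogue of $W$ would give a direct proof in that setting.

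\end{document}
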